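\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title[A short proof of generic equidistribution]{A short proof of generic equidistribution for area-preserving maps of surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

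\begin{abstract}
We give a short proof of the theorem of Pirnapasov and Prasad that periodic orbits equidistribute for a $C^\infty$-generic area-preserving diffeomorphism of a compact surface with boundary, and for a generic element of any rational Hamiltonian isotopy class. As in earlier proofs, the input is the Weyl law for PFH spectral invariants of closed surfaces. We treat one test function at a time and replace parametric transversality by a conjugation argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
Let $Z$ be a smooth compact surface with non-empty boundary, and let $\omega$ be an area form on $Z$ of total area $A$. Surfaces are assumed to be connected, which loses no generality (Remark~\ref{rem:disconnected}). We give the group $\Diff(Z,\omega)$ of diffeomorphisms preserving $\omega$ the $C^\infty$ topology. Its elements satisfy no condition along $\partial Z$, and they may permute the boundary components.

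Fix $\phi\in\Diff(Z,\omega)$. A \textbf{periodic orbit} is a non-empty finite set $S\subset Z$ on which $\phi$ acts transitively, and $\cP(\phi)$ is the set of periodic orbits. An \textbf{orbit set} is a finite formal sum $\cO=\sum_k a_kS_k$ with $a_k>0$ and $S_k\in\cP(\phi)$. For $f\in C^0(Z)$, put
$$S(f):=\sum_{x\in S}f(x),\qquad \cO(f):=\sum_k a_kS_k(f),\qquad |\cO|:=\cO(1).$$
A sequence $(\cO_i)$ of orbit sets is \textbf{equidistributed} if
$$\lim_{i\to\infty}\frac{\cO_i(f)}{|\cO_i|}=A^{-1}\int_Z f\,\omega\qquad\text{for all }f\in C^0(Z).$$
A set is \textbf{residual} if it contains a countable intersection of open dense sets. The purpose of this paper is to give a new proof of the following two theorems of Pirnapasov--Prasad \cite{PP}.

\begin{thm}\label{thm:main}
The maps with an equidistributed sequence of orbit sets form a residual subset of $\Diff(Z,\omega)$.
\end{thm}

\begin{thm}\label{thm:rational}
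In each rational Hamiltonian isotopy class of $\Diff(Z,\omega)$, the maps with an equidistributed sequence of orbit sets form a residual subset.
\end{thm}

Rationality is defined in \S\ref{subsec:torus}. We use the definition of Cardona--Edtmair--Prasad \cite{CEP}, which is less restrictive than that of \cite{PP}. The Hamiltonian diffeomorphisms form a rational class. A map with an equidistributed sequence of orbit sets has dense periodic points, so the generic density theorems of \cite{PP} follow as well.

Generic equidistribution was proved for minimal hypersurfaces by Marques--Neves--Song \cite{MNS}, for three-dimensional Reeb flows by Irie \cite{Irie21}, and for maps of closed surfaces by Prasad \cite{Prasad}, who also reports an independent proof by Edtmair--Yao. The method of \cite{MNS, Irie21, Prasad} handles $N$ test functions with an $N$-parameter family of perturbations. The family is made nondegenerate at almost every parameter, the min-max invariants are differentiated at such parameters, and a lemma on Lipschitz functions produces a suitable convex combination of their gradients. The proof in \cite{PP} adapts this method to maps of a closed surface preserving a union of circles, which calls for Sard--Smale arguments both on and off the circles. It reaches that setting through an extension theorem, proved with the Dehn--Lickorish theorem, flux, and Moser's method.

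We use none of those steps, and we do not assume equidistribution on closed surfaces. The one substantial result that we quote is Theorem~\ref{thm:pfh}, due to Cristofaro-Gardiner--Prasad--Zhang \cite{CGPZ}. It lists the properties of spectral invariants in periodic Floer homology (PFH) behind the smooth closing lemma. The proofs in \cite{Prasad, PP} take the same result as given.

\subsection{Outline of proofs}

\subsubsection{One test function}
By the Hahn--Banach and Baire arguments of \S\ref{subsec:proof}, it is enough to fix one function $f$ and one number $a$ below its mean, and to create one periodic orbit on which the average of $f$ exceeds $a$.

\subsubsection{Closed surfaces}
On a closed surface, we find this orbit by composing the map with the Hamiltonian flow of $f$ itself (Proposition~\ref{prop:closed}). Suppose that $f$ has positive mean, but that its average on every periodic orbit along this path is negative. Then, up to a coboundary, $f$ is negative near all orbits of period at most $d$. To first order, perturbing by a coboundary is a conjugation, and so it has no effect on the spectral invariants. Small perturbations away from the orbits of period at most $d$ have no effect on an invariant of degree $d$ either. By monotonicity the invariants cannot increase along the path, and this contradicts the Weyl law. The argument applies at every parameter, degenerate or not.

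The observation about perturbations away from periodic orbits is Irie's \cite{Irie15}. Replacing a function by a cohomologous Birkhoff average is a standard device in ergodic optimization. The closest precedent for the statement of Proposition~\ref{prop:closed} is work of \c{C}ineli--Seyfaddini--Tanny \cite{CST}. They also compose a map with the flow of a function, and use spectral invariants to bound from below the average of that function on a periodic orbit. Their setting is that of Hamiltonian diffeomorphisms and heavy sets.

\subsubsection{Surfaces with boundary}
Because only a lower bound is needed, we may make $f$ positive and then replace it by a smaller function supported in the interior of $Z$. We cap off $Z$ with disks of small area, which barely changes the mean, and apply the closed case. The resulting orbit has positive average, so it lies in $Z$. The map is extended over the caps by extending a single function on the mapping torus (Lemma~\ref{lem:cap}).

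\section{Preliminaries}

In this section $\Sigma$ is a compact surface, with or without boundary, and $\Omega$ is an area form on it.

\subsection{Hamiltonian perturbations and nondegeneracy}
A Hamiltonian $H$ is required to be locally constant on $\partial\Sigma$ at each time. Its vector field is defined by $\Omega(X_{H_t},-)=dH_t$, and its flow is denoted by $\psi_H^t$. For $\phi\in\Diff(\Sigma,\Omega)$ we set $\phi^H:=\phi\circ\psi^1_H$. These maps make up the \textbf{Hamiltonian isotopy class} of $\phi$.

A periodic orbit $S$ is \textbf{nondegenerate} if $\det(D\phi^{|S|}(x)-I)\ne0$ for $x\in S$. By the implicit function theorem, a nondegenerate orbit in the interior persists under small perturbations of $\phi$, moves continuously, and remains nondegenerate.

\begin{lem}\label{lem:nondeg}
Let $S\in\cP(\phi)$ lie in the interior of $\Sigma$. There is a smooth function $q$, compactly supported in the interior, such that $S$ is a nondegenerate periodic orbit of $\phi^{\theta q}$ for all small $\theta\neq 0$.
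\end{lem}

\begin{proof}
Take a Darboux disk centered at $x\in S$ which contains no other point of $S$. Choose $q$ supported in it so that, near $x$, the map $\psi_q^\theta$ is the rotation $Q_\theta$ through the angle $\theta$. Then $S\in\cP(\phi^{\theta q})$, with linearized return map $LQ_\theta$, where $L=D\phi^{|S|}(x)$. The function $\det(LQ_\theta-I)=2-\tr(LQ_\theta)$ is a trigonometric polynomial in $\theta$ with constant term $2$, so its zeros are isolated.
\end{proof}

\subsection{Mapping tori}\label{subsec:torus}
The \textbf{mapping torus} of $\phi\in\Diff(\Sigma,\Omega)$ is
$$M_\phi:=[0,1]_t\times\Sigma\,/\,(1,x)\sim(0,\phi(x)).$$
The form $\Omega$ induces a closed two-form $\Omega_\phi$ on $M_\phi$, whose pullback to $\partial M_\phi$ is zero. We call $\phi$ \textbf{rational} if $[\Omega_\phi]$ is a real multiple of a class in $H^2(M_\phi;\bQ)$. A Hamiltonian isotopy class is rational if its elements are. (In \cite{PP} the multiple is required to be the area of $\Sigma$.)

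Conversely, let $t:Y\to\bR/\bZ$ be a bundle of compact surfaces. Let $\sigma$ be a closed two-form on $Y$ which is nondegenerate on the fibers and pulls back to zero on $\partial Y$. The vector field $R$ defined by $\sigma(R,-)=0$ and $dt(R)=1$ is tangent to $\partial Y$ and preserves $\sigma$. Its time-one map on the fiber over $0$ is an area-preserving diffeomorphism, the \textbf{return map} of $\sigma$. The flow of $R$ identifies $(Y,\sigma)$ with the mapping torus of the return map and its two-form.

Throughout, $\rho\geq0$ is a fixed smooth function of $t$ with compact support in $(0,1)$ and integral $1$.

\subsection{Spectral invariants}
Assume now that $\Sigma$ is closed, of area $B$. Let $\cH$ be the space of smooth functions on $M_\phi$ which vanish near the fiber $\{t=0\}$. For $H\in\cH$, the kernel of
$$\Omega_H:=\Omega_\phi+dH\wedge dt$$
is spanned by $R_H:=\partial_t+X_H$, and the return map is $\phi^H$. Thus simple closed orbits of $R_H$ correspond to periodic orbits of $\phi^H$.

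Fix an integral one-cycle $\Theta$ in $M_\phi$ of \textbf{degree} $d:=\int_\Theta dt>0$. The \textbf{action spectrum} $\Spec(H,\Theta)$ is the set of numbers
$$\cA_H(\alpha,W):=\int_W\Omega_\phi+\int_\alpha H\,dt.$$
Here $\alpha$ is a finite sum of simple closed orbits of $R_H$, with repetitions allowed, and $W$ is an integral two-chain with $\partial W=\alpha-\Theta$. The periods of the orbits in $\alpha$ add up to $d$, so each is at most $d$. The next lemma is well known; compare \cite[Lemma 2.2]{Irie15}.

\begin{lem}\label{lem:null}
The set $\Spec(H,\Theta)$ has measure zero.
\end{lem}

\begin{proof}
Fix $(\alpha,W)$ and write $\alpha=\alpha_1+\dots+\alpha_n$, where $\alpha_i$ has period $k_i$ and passes through a point $p_i$ of the fiber over $0$. For $x_i$ near $p_i$ in that fiber, form a loop by following $R_H$ from $x_i$ for time $k_i$ and returning along a straight segment in a chart. If $W$ is carried along with these loops, the action becomes a smooth function of $(x_1,\dots,x_n)$. Its derivative is the integral over the loops of $\Omega_H$ contracted with the variation vector field. This vanishes when all the loops are closed orbits, so by Sard's theorem the corresponding actions form a null set. Countably many such families contain every $\alpha$. Finally, changing $W$ adds one of the countably many periods of $\Omega_\phi$.
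\end{proof}

\begin{thm}[\cite{CGPZ}]\label{thm:pfh}
Let $\Sigma$ be closed and let $\phi\in\Diff(\Sigma,\Omega)$ be rational. There are integral one-cycles $\Theta_m$ in $M_\phi$ of degrees $d_m>0$, and functions $c_m:\cH\to\bR$, for $m\geq1$, such that the following hold for all $H,K\in\cH$.
\begin{enumerate}[(a)]
\item (Spectrality) $c_m(H)\in\Spec(H,\Theta_m)$.
\item (Hofer estimate) $c_m(H)-c_m(K)\le d_m\max(H-K)$. In particular, $c_m$ is continuous in the $C^0$ norm.
\item (Weyl law) $\displaystyle\lim_{m\to\infty}\frac{c_m(H)-c_m(0)}{d_m}=B^{-1}\int_{M_\phi}H\,dt\wedge\Omega_\phi$.
\end{enumerate}
\end{thm}

These statements are collected in \cite[Propositions 2.1 and 2.2, Theorems 2.3 and 2.4]{Prasad}. In the notation used there, $c_m(H)=c_{\sigma_m}(H;\mathbf{S}_m)+\int_{\Theta_m}H\,dt$, where the $\sigma_m$ are nonzero PFH classes.\footnote{That reference takes $B=1$ and a base map whose periodic orbits are all nondegenerate, while $H$ is arbitrary. For general $\phi$, rescale $\Omega$, take a nondegenerate $\phi^{H_0}$ as the base map, and identify its mapping torus with $(M_\phi,\Omega_{H_0})$. This replaces $H$ by $H-H_0$ and shifts all actions by the constant $\int_{\Theta_m}H_0\,dt$.} A related Weyl law was proved independently by Edtmair--Hutchings \cite{EH}.

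\section{Area-preserving maps of closed surfaces}

In this section $(\Sigma,\Omega)$ is closed, of area $B$, and $\phi\in\Diff(\Sigma,\Omega)$ is rational.

\subsection{Conjugation}
A function $g\in C^\infty(M_\phi)$ has a Hamiltonian vector field on each fiber. These form a vector field $X_g$ on $M_\phi$, whose flow $\Psi^r$ preserves $t$. We record the effect of changing coordinates by this flow.

\begin{lem}\label{lem:conj}
Fix $K\in\cH$, $\epsilon>0$, and $g\in C^\infty(M_\phi)$ with $R_Kg\in\cH$. Then
$$K':=K-\int_0^\epsilon(R_Kg)\circ\Psi^r\,dr$$
lies in $\cH$, and $\Spec(K',\Theta)\subset\Spec(K,\Theta)$ for every $\Theta$.
\end{lem}

\begin{proof}
The first claim holds because $\Psi^r$ preserves $t$. For the second, note that
\begin{equation}\label{eq:contract}
\Omega_K(X_g,-)=dg-(R_Kg)\,dt,
\end{equation}
since the two sides agree on the fibers and both vanish on $R_K$. Cartan's formula gives $(\Psi^\epsilon)^*\Omega_K=\Omega_{K'}$. Hence $\Psi^\epsilon$ takes closed orbits of $R_{K'}$ to closed orbits of $R_K$.

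Take a pair $(\alpha,W)$ as in the definition of $\Spec(K',\Theta)$. Let $C$ be the chain swept out by $\Psi^r(\alpha)$ for $r\in[0,\epsilon]$, so that $\partial C=\Psi^\epsilon(\alpha)-\alpha$. Computing $\int_C\Omega_K$ once by Stokes' theorem and once by \eqref{eq:contract}, we find
$$\int_C\Omega_\phi+\int_{\Psi^\epsilon(\alpha)}K\,dt-\int_\alpha K\,dt=\int_C\Omega_K=\int_\alpha(K'-K)\,dt.$$
Therefore $\cA_{K'}(\alpha,W)=\cA_K(\Psi^\epsilon(\alpha),W+C)$.
\end{proof}

\subsection{Periodic orbits with large average}
The following proposition is the core of the proof.

\begin{prop}\label{prop:closed}
Fix $f\in C^\infty(\Sigma)$, a number $a<B^{-1}\int_\Sigma f\,\Omega$, and $\delta>0$. Then there exist $s\in[0,\delta]$ and $S\in\cP(\phi^{sf})$ with $S(f)/|S|>a$.
\end{prop}

\begin{proof}
Adding a constant to $f$ does not change its flow, so we may shift $f$ and $a$ together and assume $a<0<\int_\Sigma f\,\Omega$. If the proposition fails, then
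\begin{equation}\label{eq:negative}
S(f)<0\qquad\text{for all }s\in[0,\delta]\text{ and }S\in\cP(\phi^{sf}).
\end{equation}
Put $F(t,x):=\rho(t)f(x)$, so that $F\in\cH$ and $\phi^{sF}=\phi^{sf}$. Fix $m$ and $s\in[0,\delta)$, and write $H:=sF$ and $d:=d_m$. In the first three steps we show that
\begin{equation}\label{eq:dini}
c_m(H+\epsilon F)\le c_m(H)+O(\epsilon^2)\qquad\text{as }\epsilon\to0^+.
\end{equation}
The implied constant may depend on $m$ and $s$. The fourth step derives a contradiction.

\medskip
\noindent\textbf{Step 1:} We average $F$ along the flow $\Phi^\tau$ of $R_H$. Set $N:=d!$ and
$$\bar F:=\frac1N\sum_{j=0}^{N-1}F\circ\Phi^j,\qquad g:=\frac1N\sum_{j=0}^{N-1}\int_0^jF\circ\Phi^\tau\,d\tau.$$
The maps $\Phi^j$ preserve $t$, so $\bar F\in\cH$. By the fundamental theorem of calculus,
\begin{equation}\label{eq:coboundary}
R_Hg=\bar F-F.
\end{equation}

Let $P\subset M_\phi$ be the union of the closed orbits of $R_H$ of period at most $d$. It is compact, being the union of the fixed point sets of $\Phi^1,\dots,\Phi^d$. We claim that $\bar F\le0$ on an open neighborhood $U$ of $P$.

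Near the fiber $\{t=0\}$ we have $\bar F=0$. On its complement $(0,1)\times\Sigma$, regard $f$ as a function of the second factor. There $\bar F=\rho\bar f$, where $\bar f:=N^{-1}\sum_{j=0}^{N-1}f\circ\Phi^j$ is continuous. Consider the closed orbit corresponding to some $S\in\cP(\phi^{sf})$ with $|S|\le d$. It crosses $(0,1)\times\Sigma$ in $|S|$ arcs, one starting at each point of $S$. The function $f$ is constant on each arc, since $R_Hf=s\rho\,X_ff=0$. As $|S|$ divides $N$, we get $\bar f=S(f)/|S|$ on these arcs. This is negative by \eqref{eq:negative}, and the claim follows.

\medskip
\noindent\textbf{Step 2:} We bound $\bar F$ from above by a function which does not affect the spectrum. Choose a smooth $\chi:M_\phi\to[0,1]$ equal to $0$ near $P$ and to $1$ outside $U$. Then $G:=\chi\bar F\in\cH$ satisfies
$$G\ge\bar F,\qquad P\cap\supp G=\emptyset.$$
As $\epsilon\to0$, the closed orbits of $R_{H+\epsilon G}$ of period at most $d$ can accumulate only on $P$. By compactness, there is $\epsilon_0>0$ such that they avoid $\supp G$ for all $\epsilon\in[0,\epsilon_0]$. They are then closed orbits of $R_H$ on which $G$ vanishes, so
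\begin{equation}\label{eq:spec}
\Spec(H+\epsilon G,\Theta_m)\subset\Spec(H,\Theta_m)\qquad\text{for }\epsilon\in[0,\epsilon_0].
\end{equation}

\medskip
\noindent\textbf{Step 3:} We remove the coboundary by conjugation. By \eqref{eq:coboundary}, the function $R_{H+\epsilon G}\,g=\bar F-F+\epsilon X_Gg$ lies in $\cH$. Lemma~\ref{lem:conj}, applied to $K=H+\epsilon G$, gives the Hamiltonians
\begin{align*}
K_\epsilon&:=H+\epsilon G-\int_0^\epsilon(\bar F-F+\epsilon X_Gg)\circ\Psi^r\,dr\\
&\phantom{:}=H+\epsilon F+\epsilon(G-\bar F)+O(\epsilon^2),
\end{align*}
where the error is measured in the $C^0$ norm. By spectrality, Lemma~\ref{lem:conj} and \eqref{eq:spec}, the continuous function $\epsilon\mapsto c_m(K_\epsilon)$ maps $[0,\epsilon_0]$ into $\Spec(H,\Theta_m)$. Lemma~\ref{lem:null} forces it to be constant, so $c_m(K_\epsilon)=c_m(H)$. Since $G\ge\bar F$, the Hofer estimate now gives
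$$c_m(H+\epsilon F)-c_m(H)\le d\max(H+\epsilon F-K_\epsilon)\le O(\epsilon^2).$$
This is \eqref{eq:dini}.

\medskip
\noindent\textbf{Step 4:} We apply the Weyl law. The function $s\mapsto c_m(sF)$ is continuous on $[0,\delta]$. By \eqref{eq:dini}, its upper right Dini derivative is at most $0$ at every point of $[0,\delta)$, so it is non-increasing. Thus $c_m(\delta F)\le c_m(0)$ for every $m$. On the other hand,
$$\lim_{m\to\infty}\frac{c_m(\delta F)-c_m(0)}{d_m}=\delta B^{-1}\int_\Sigma f\,\Omega>0,$$
which is a contradiction.
\end{proof}

\section{Area-preserving maps of surfaces with boundary}

We return to the surface $(Z,\omega)$ of the introduction.

\subsection{Capping off with small disks}
Extensions to a closed surface were constructed in \cite{PP}, and rational extensions are obtained from them in \cite[\S2.1]{CEP} by adjusting the areas of the added pieces. We give a direct construction in the mapping torus, with caps as small as we like.

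\begin{lem}\label{lem:cap}
Fix a rational $\phi\in\Diff(Z,\omega)$ and $\eta>0$. There are a closed surface $(\Sigma,\Omega)$ of area less than $A+\eta$ containing $(Z,\omega)$, and a rational $\hat\phi\in\Diff(\Sigma,\Omega)$ with $\hat\phi|_Z=\phi$.
\end{lem}

\begin{proof}
\noindent\textbf{Step 1:} We fill in the boundary of $M_\phi$. A component $T$ of $\partial M_\phi$ is the mapping torus of $\phi^k$ on a boundary circle, where $k\geq 1$ is the least power preserving that circle. Since $\phi^k$ preserves the boundary orientation, $T$ has coordinates $(t,\theta)\in\bR/k\bZ\times\bR/\bZ$. Flowing along an inward vector field tangent to the fibers gives collar coordinates $(t,\theta,r)$, with $T=\{r=0\}$.

The closed form $\omega_\phi$ pulls back to zero on $T$. Hence integrating $\omega_\phi(\partial_r,-)$ in $r$, starting from $T$, gives a primitive $u\,d\theta+v\,dt$ on the collar, with $u=0$ on $T$. That is,
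\begin{equation}\label{eq:normal}
\omega_\phi=du\wedge d\theta+dv\wedge dt.
\end{equation}
Nondegeneracy on the fibers means that $\partial_ru\ne0$. After reversing $\theta$ if necessary, $\partial_ru>0$. So $(t,\theta,u)$, with $0\le u<u_0$, are coordinates on a smaller collar.

Fix a small $b>0$. The formulas $u=\pi|z|^2-b$ and $\theta=\arg(z)/2\pi$ identify this collar with the region $\{0\le u<u_0\}$ of $\bR/k\bZ\times\bC$, and they identify $du\wedge d\theta$ with the standard area form of $\bC$. Attach the solid torus $\{u\le0\}$ to $M_\phi$. Extend $v$ smoothly over it so that $v=0$ near $z=0$. Then \eqref{eq:normal} extends $\omega_\phi$ to a closed form which is nondegenerate on the fibers.

Doing this for every $T$ gives a closed manifold $Y=M_\phi\cup V_1\cup\dots\cup V_n$, where the $V_j$ are solid tori, and a closed two-form $\sigma$ on $Y$. The manifold $Y$ fibers over $\bR/\bZ$. Its fiber $\Sigma$ is $Z$ with a disk of area $b$ attached to each boundary circle.

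\medskip
\noindent\textbf{Step 2:} We adjust the cohomology class. Choose a smooth $\beta$ with compact support in $(-b,0)$ and integral $1$. Let $\tau_j$ be the closed form equal to $\beta(u)\,du\wedge d\theta$ on $V_j$ and to zero elsewhere. It generates $H^2(V_j,\partial V_j;\bR)$. By excision and the exact sequence of the pair $(Y,M_\phi)$, the classes $[\tau_j]$ span the kernel of the restriction $H^2(Y;\bR)\to H^2(M_\phi;\bR)$. Therefore
$$(e_1,\dots,e_n)\mapsto\Big[\sigma+\sum_j e_j\tau_j\Big]$$
is an affine surjection, and so an open map, from $\bR^n$ to the space $E$ of classes which restrict to $[\omega_\phi]$.

Choose $\kappa\ne0$ such that $\kappa[\omega_\phi]$ is a rational class. The non-empty affine space $\kappa E$ is cut out by linear equations with rational coefficients, so its rational points are dense. Hence there are arbitrarily small $e_j$ for which the class of $\sigma':=\sigma+\sum_je_j\tau_j$ is a real multiple of a rational class. For small $b$, and then small $e_j$, the form $\sigma'$ is nondegenerate on the fibers and gives them area less than $A+\eta$. Let $\Omega$ be its restriction to $\Sigma$ and let $\hat\phi$ be its return map. Then $\hat\phi$ is rational. It extends $\phi$ because $\sigma'=\omega_\phi$ on $M_\phi$.
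\end{proof}

\begin{rem}
Step 2 cannot be replaced by asking only that $Z$ and $\Sigma$ have commensurable areas, which is the hypothesis of Lemma 4.5 in the arXiv version of \cite{PP}. Consider the map $(x,y)\mapsto(x+w(y),y)$ of $\bR^2/\bZ^2$, where $w:\bR/\bZ\to\bR$ equals $0$ near $0$, equals $1$ near $1/2$, and has irrational integral. This map is not rational. Let $Z$ be the complement of two small disks of equal rational area about $(0,0)$ and $(0,1/2)$, and let $\phi$ be the restriction. Then $\phi$ changes the class of a vertical circle by that of a boundary circle. So the invariant part of $H_1(Z)$ is spanned by a horizontal circle and a boundary circle, both of which can be taken pointwise fixed. It follows that $[\omega_\phi]=0$, and $\phi$ is rational.
\end{rem}

\subsection{Density of rational maps}
The next lemma is needed only for Theorem~\ref{thm:main}. As in \cite{CGPZ, PP}, we perturb by a small closed one-form.

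\begin{lem}\label{lem:dense}
Rational maps are dense in $\Diff(Z,\omega)$.
\end{lem}

\begin{proof}
Fix $\phi\in\Diff(Z,\omega)$. Choose a finite-dimensional space $\Lambda$ of closed one-forms, compactly supported in the interior of $Z$, which maps onto $H^1(Z,\partial Z;\bR)$. For $\lambda\in\Lambda$, put $\sigma_\lambda:=\omega_\phi+\rho(t)\,\lambda\wedge dt$. Its kernel is spanned by $\partial_t+\rho X_\lambda$, where $\omega(X_\lambda,-)=\lambda$. So its return map tends to $\phi$ in $C^\infty$ as $\lambda\to0$.

In the Wang exact sequence
$$H^1(Z,\partial Z;\bR)\to H^2(M_\phi,\partial M_\phi;\bR)\to H^2(Z,\partial Z;\bR)=\bR,$$
the first map is $[\lambda]\mapsto\pm[\rho\,\lambda\wedge dt]$ and the second is integration over a fiber. Thus $\lambda\mapsto A^{-1}[\sigma_\lambda]$ is an affine surjection onto the space of relative classes with fiber integral $1$. Rational classes are dense in that space. So $A^{-1}[\sigma_\lambda]$ is rational for arbitrarily small $\lambda$, and then so is its image in $H^2(M_\phi;\bR)$.
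\end{proof}

\subsection{Proof of generic equidistribution}\label{subsec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:rational}]
Let $\cX$ be either $\Diff(Z,\omega)$ or a rational Hamiltonian isotopy class, and write $\mu(f):=A^{-1}\int_Zf\,\omega$. For $f\in C^0(Z)$ and $a<\mu(f)$, let $\cU(f,a)$ be the set of maps in $\cX$ which have a nondegenerate periodic orbit $S$ in the interior of $Z$ with $S(f)/|S|>a$. This set is open in $\cX$.

\medskip
\noindent\textbf{Step 1:} We show that $\cU(f,a)$ is dense. By Lemma~\ref{lem:dense}, in either case it suffices to move a rational $\phi\in\cX$ into $\cU(f,a)$ by an arbitrarily small Hamiltonian perturbation.

Add one constant to both $f$ and $a$ to make them positive. Choose a smooth function $h$, compactly supported in the interior of $Z$, with
$$h\le f\qquad\text{and}\qquad\int_Zh\,\omega>aA.$$
Lemma~\ref{lem:cap} gives a rational extension $\hat\phi$ to a closed surface $\Sigma$ whose area $B$ still satisfies $\int_Zh\,\omega>aB$. Extend $h$ by zero to $\Sigma$. By Proposition~\ref{prop:closed}, for any $\delta>0$ there are $s\in[0,\delta]$ and $S\in\cP(\hat\phi^{sh})$ with $S(h)/|S|>a$.

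Since $a>0$, the orbit $S$ meets the support of $h$. The interior of $Z$ is invariant under $\hat\phi^{sh}$, so it contains $S$. Hence $S$ is a periodic orbit of $\phi^{sh}$, and
$$S(f)/|S|\ge S(h)/|S|>a.$$
By Lemma~\ref{lem:nondeg}, a further arbitrarily small Hamiltonian perturbation makes $S$ nondegenerate. The resulting map lies in $\cU(f,a)$.

\medskip
\noindent\textbf{Step 2:} We conclude by convex separation. Fix a dense sequence $(f_i)$ in $C^0(Z)$. Let $\cX_{\mathrm{good}}$ be the intersection of the sets $\cU(f_i,a)$ over all $i$ and all $a\in\bQ$ with $a<\mu(f_i)$. It is residual in $\cX$.

Fix $\phi\in\cX_{\mathrm{good}}$. The probability measures $\cO/|\cO|$, where $\cO$ is an orbit set of $\phi$, form a non-empty convex set. Suppose that $\mu$ is not in its weak-$*$ closure. The Hahn--Banach theorem then gives $f\in C^0(Z)$ and $a\in\bQ$ with
$$\sup_{S\in\cP(\phi)}S(f)/|S|<a<\mu(f).$$
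These inequalities survive a $C^0$-small change of $f$, so we may take $f=f_i$ for some $i$. This contradicts $\phi\in\cU(f_i,a)$. Hence $\mu$ is in the closure. The weak-$*$ topology on probability measures on $Z$ is metrizable, so $\mu$ is the limit of a sequence $\cO_j/|\cO_j|$. The sequence $(\cO_j)$ is equidistributed.
\end{proof}

\begin{rem}\label{rem:disconnected}
If $Z$ is disconnected, only Step 1 needs comment. Choose components $Z_1,\dots,Z_k$, cyclically permuted by $\phi$, on whose union the mean of $f$ exceeds $a$. The map $\phi^k|_{Z_1}$ is rational if $\phi$ is, because its mapping torus is a component of $M_\phi$. In general it can be made rational by Lemma~\ref{lem:dense}. Apply Step 1 to this map and the function $k^{-1}\sum_{i=0}^{k-1}f\circ\phi^{-i}$ on $Z_1$. Any perturbation $\phi^k|_{Z_1}\circ\psi$ is realized by $\phi\circ\psi$, where $\psi$ is extended by the identity outside $Z_1$.
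\end{rem}

\end{document}
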